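# Quantum conductance oscillations and counting statistics of superconducting hybrid Aharonov-Bohm networks

Claude

*Autonomous unpublished manuscript*

*We extend the circuit theory of hybrid Aharonov-Bohm rings [Phys. Rev. B **54**, R772 (1996)] from the mean current to the full counting statistics and, for diffusive networks, to the next order in $e^2/h$. The spectral equations of any network are shown to have exactly one physical solution. The electro-flux effect has a fixed sign, and in a diffusive network it obeys a sharp bound of about $0.167$ times the bias. Without tunnel barriers, no current cumulant depends on the flux at leading order, but the conductance does oscillate at order $e^2/h$. We express this oscillation by a finite determinant for every network and evaluate it for a ring. Its period is $\Phi_0=h/2e$.*

A magnetic flux changes the proximity effect in a normal ring attached to a superconductor. Stoof and Nazarov [1] built this into the circuit theory of Andreev conductance [2]. They predicted an oscillating electrostatic potential, the electro-flux effect, and computed conductance oscillations for several circuits with tunnel barriers. Without barriers they found a flux-independent conductance. The theory has since been extended to arbitrary connectors [3], finite energies [3,4] and counting statistics [5], and the resulting matrix equations have been solved for particular interferometers [6].

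Less is known about the weak-localization correction. At zero energy it has been obtained for a single wire in zero and in strong field [7], and for chaotic cavities [8]. Spivak and Khmelnitskii [9] predicted that it is $\pi$-periodic in a superconducting phase difference, but did not include the nonlinear proximity effect. General schemes for such corrections exist, and have been applied to normal rings [10] and to the supercurrent through a wire or dot [11]. To our knowledge, the flux dependence of the correction to the Andreev conductance of a network has not been obtained.

In the present work we treat all networks at once, using a factorization of the Green function with counting field. We arrive at five rules. Rules (i)–(iii) are exact consequences of the circuit equations. Rules (iv) and (v) give the weak-localization correction of diffusive networks, with the proximity effect included to all orders.

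We consider a finite network of nodes and connectors, with normal terminals at a common voltage $V>0$ and grounded superconducting terminals of arbitrary phases. Every node can be reached from a normal terminal without passing a superconducting one. The temperature is zero, $eV$ is far below the gap and the Thouless energy, and all conductances are large compared with $G_Q=2e^2/h$. Interactions and spin scattering are neglected.

A connector $c$ with transmission eigenvalues $T_n$ is described by [3]

$$
f_c(\alpha)=-2G_Q\sum_n\ln\Big(1-T_n\sin^2\frac\alpha2\Big),\qquad
I_c(\alpha)=f_c'(\alpha)=G_Q\sum_n\frac{T_n\sin\alpha}{1-T_n\sin^2(\alpha/2)} .\tag{1}
$$

For a tunnel junction $I_c=G_c\sin\alpha$, and for a diffusive wire $I_c=G_c\alpha$. Each node carries a unit spectral vector $\mathbf s_i$, whose component $z_i=\cos\theta_i\ge0$ is the density of states. Normal terminals lie at the north pole and superconducting ones on the equator. The angle across a connector from $i$ to $j$ is given by $\cos\alpha_c=\mathbf s_i\cdot\Omega_{ij}\mathbf s_j$. Here the $\Omega_{ij}$ are rotations about the $z$ axis, whose angles add up to $2\chi=2\pi\Phi/\Phi_0$ around a loop with flux $\Phi$ [1].

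The cumulant generating function of the charge transferred in a time $t$, with counting field $\eta$, is $(2eVt/h)\ln[Z(\lambda)/Z(0)]$, where [12]

$$
Z(\lambda)\propto\prod_n\big(1-A_n\sin^2\lambda\big),\qquad\cos\lambda=e^{i\eta},\tag{2}
$$

and the $A_n$ are the Andreev reflection eigenvalues. The mean conductance is $G=-G_Q\,\partial_\lambda^2\langle\ln Z\rangle$ at $\lambda=0$.

At leading order one assigns to each node a $4\times4$ matrix with $\check G_i^2=1$, and requires conservation of the currents [3,5]

$$
\check I_c=2G_Q\sum_n\frac{T_n[\check G_i,\check G_j]}{4+T_n(\{\check G_i,\check G_j\}-2)} .\tag{3}
$$

The rotation $\Omega_{ij}$ of $\check G_j$ is understood. Then $-G_Q\langle\ln Z\rangle=\frac14\sum_c{\rm tr}\,f_c(\arccos\frac12\{\check G_i,\check G_j\})$, up to a constant.

Let $\boldsymbol\tau$ and $\boldsymbol\rho$ be Pauli matrices in Nambu and Keldysh space. In the bias window a superconducting terminal has $\check G=\mathbf s\cdot\boldsymbol\tau$. A normal terminal has the Nambu blocks

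$$
\check G={\rm diag}(\hat a,-\rho_x\hat a\rho_x),\qquad
\hat a=\begin{pmatrix}-1&2e^{i\eta}\\0&1\end{pmatrix}.
$$

Conjugation with ${\rm diag}(1,\rho_x)$ commutes with the flux rotations. It turns the two terminal matrices into $(\mathbf s\cdot\boldsymbol\tau)\otimes\rho_x$ and $\tau_z\otimes\hat a$. Since $\frac12{\rm tr}\,\hat a\rho_x=\cos\lambda$, a change of Keldysh basis brings both to the form

$$
\check G_i=(\mathbf s_i\cdot\boldsymbol\tau)\otimes(\mathbf m_i\cdot\boldsymbol\rho),\qquad
\mathbf m_i=(\sin\lambda_i,0,\cos\lambda_i),\tag{4}
$$

with $\lambda_i=\lambda$ in normal and $\lambda_i=0$ in superconducting terminals.

We now take this form in the nodes as well. Let $\delta_c=\lambda_j-\lambda_i$, and let $\mathbf k$ be the unit vector along $\mathbf s_i\times\Omega_{ij}\mathbf s_j$. Then $\check G_i\check G_j=e^{i\check A}$ with $\check A=\alpha_c\,\mathbf k\cdot\boldsymbol\tau+\delta_c\rho_y$, and Eq. (3) reads $\check I_c=iI_c(\check A)$. The two terms of $\check A$ commute and $I_c$ is odd, so

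$$
\check I_c=\tfrac i2[I_c(\alpha_c+\delta_c)+I_c(\alpha_c-\delta_c)]\,\mathbf k\cdot\boldsymbol\tau+\tfrac i2[I_c(\alpha_c+\delta_c)-I_c(\alpha_c-\delta_c)]\,\rho_y .
$$

The matrix equations therefore close on one vector current and one scalar current. Their conservation is the following stationarity condition.

**(i)** Each node carries a spectral vector $\mathbf s_i$ and a counting angle $\lambda_i$. At leading order, $-G_Q\langle\ln Z\rangle$ is the stationary value of

$$
F=\frac12\sum_c\big[f_c(\alpha_c+\delta_c)+f_c(\alpha_c-\delta_c)\big].\tag{5}
$$

A scalar reduction was known for a single cavity without flux [13]. For small $\lambda$ we have $\lambda_i=\lambda\zeta_i+O(\lambda^3)$, where the $\zeta_i$ obey Kirchhoff's laws with conductances $g_c=I_c'(\alpha_c)$, and

$$
G=\sum_cg_c(\zeta_i-\zeta_j)^2 .\tag{6}
$$

For wires and tunnel junctions these are the rules of Ref. 1. With flux, $\alpha_c$ can exceed $\pi/2$ and $g_c$ can be negative, so it is not evident that the problem is well posed. The second rule settles this.

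**(ii)** At $\lambda=0$ the spectral equations have exactly one solution with all $z_i\ge0$. It has $z_i>0$ in every node and is the nondegenerate global minimum of $F$. Equation (6) is a minimum over the node values $\zeta_i$, and the stationary point of $F$ continues uniquely and analytically to small $\lambda$.

The proof adapts the convexity familiar from harmonic maps into a hemisphere [14]. Put $w_c=I_c(\alpha_c)/\sin\alpha_c$, which is positive and nondecreasing in $\alpha_c$. The spectral equations are

$$
\sum_jw_{ij}\Omega_{ij}\mathbf s_j=\Lambda_i\mathbf s_i,\qquad\Lambda_i=\sum_jw_{ij}\cos\alpha_{ij}.\tag{7}
$$

Their $z$ component is $\Lambda_iz_i=\sum_jw_{ij}z_j$. A zero of $z$ would thus spread from neighbor to neighbor up to a normal terminal, which is impossible. Substituting $\Lambda_i=\sum_jw_{ij}z_j/z_i$, we obtain for any vectors $\mathbf d_i$ that vanish on the terminals

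$$
\begin{aligned}
K(\mathbf d)&\equiv\sum_i\Lambda_i|\mathbf d_i|^2-2\sum_cw_c\,\mathbf d_i\cdot\Omega_{ij}\mathbf d_j\\
&=\sum_{\text{node–node}}w_cz_iz_j\Big|\frac{\mathbf d_i}{z_i}-\frac{\Omega_{ij}\mathbf d_j}{z_j}\Big|^2+\sum_{\text{node–normal}}\frac{w_c|\mathbf d_i|^2}{z_i}.
\end{aligned}\tag{8}
$$

Hence $K$ is positive definite. As a function of $\cos\alpha$, $f_c$ is convex with slope $-w_c$. For any other configuration $\mathbf s'=\mathbf s+\mathbf d$, Eq. (7) and $\mathbf d_i\cdot\mathbf s_i=-|\mathbf d_i|^2/2$ give

$$
F(\mathbf s')-F(\mathbf s)\ge\sum_cw_c(\cos\alpha_c-\cos\alpha_c')=\tfrac12K(\mathbf d).
$$

Every physical solution is therefore a strict, nondegenerate global minimum, so there is at most one.

For existence, minimize $F$ over the closed upper hemispheres. Suppose that some nodes lie on the equator, and lift them all to $z=\epsilon$ at fixed longitude. Connectors between two such nodes do not increase $F$, and those to superconductors increase it by at most $O(\epsilon^2)$. At least one connector leads to a point with $z>0$, and it lowers $F$ at order $\epsilon$. The minimum is thus interior and solves Eq. (7).

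Finally, $g_c=w_c\cos\alpha_c+w_c'\sin\alpha_c\ge w_c\cos\alpha_c$. For $\zeta$ vanishing on the terminals this gives $\sum_cg_c(\zeta_i-\zeta_j)^2\ge K(\zeta\mathbf s)$, so the Kirchhoff form is positive definite. The implicit function theorem completes the proof. In the original Keldysh basis, $\mathbf m_i\cdot\boldsymbol\rho$ becomes $[\rho_x\sin(\lambda-\lambda_i)+\hat a\sin\lambda_i]/\sin\lambda$. This is analytic at $\eta=0$, as required of the physical branch.

All cumulants now follow by expanding Eq. (5). Let $\Xi$ be the Hessian of $F$ with respect to the spectral vectors at $\lambda=0$. Let $B$ be the gradient of Eq. (6) with respect to the same vectors, at fixed $\zeta$. The term of order $\lambda^4$ in $F$ has the coefficient $[\sum_cI_c'''(\alpha_c)(\zeta_i-\zeta_j)^4-3B\cdot\Xi^{-1}B]/24$. Comparison with Eq. (2) gives the Fano factor of any network,

$$
\frac{2\langle\sum_nA_n(1-A_n)\rangle}{\langle\sum_nA_n\rangle}=\frac23+\frac{3B\cdot\Xi^{-1}B-\sum_cI_c'''(\alpha_c)(\zeta_i-\zeta_j)^4}{3G}.\tag{9}
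$$

If all connectors are diffusive, then $F=\frac12\sum_cG_c(\alpha_c^2+\delta_c^2)$ and the two sets of variables decouple. The spectral vectors do not depend on $\lambda$, $\lambda_i=\lambda\zeta_i$ exactly, and $F={\rm const}+G_N\lambda^2/2$, with $G_N$ the normal-state conductance. The universal statistics known at zero flux [15] therefore holds for all fluxes and phases.

We next determine the sign and size of the electro-flux effect. A superscript 0 will denote the same network with no flux and equal superconducting phases.

**(iii)** In every node $\theta_i\le\theta_i^0$. Flux can only raise the density of states.

This is a nonlinear counterpart of the diamagnetic inequality [16]. Write $\cos\alpha_{ij}=\cos\theta_i\cos\theta_j+\sin\theta_i\sin\theta_j\cos\phi_{ij}$, where $\phi_{ij}$ is the gauge-invariant difference in longitude. The condition $\partial F/\partial\theta_i=0$ is

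$$
\sum_j\sum_nT_n\frac{\sin\theta_i\cos\theta_j-\cos\theta_i\sin\theta_j\cos\phi_{ij}}{1-T_n\sin^2(\alpha_{ij}/2)}=0 .
$$

The derivative of each fraction with respect to $\cos\phi_{ij}$ is

$$
-\frac{\sin\theta_j\,[(1-T_n/2)\cos\theta_i+(T_n/2)\cos\theta_j]}{[1-T_n\sin^2(\alpha_{ij}/2)]^2}\le0 .
$$

Replacing each $\phi_{ij}$ by zero thus gives $\sum_jI_{ij}(\theta_i-\theta_j)\le0$.

The reference solution lies on one meridian, because rotating all vectors onto that meridian increases no $\alpha_c$. It therefore satisfies $\sum_jI_{ij}(\theta_i^0-\theta_j^0)=0$. Each $I_c$ is strictly increasing on $[-\pi/2,\pi/2]$. If $\theta-\theta^0$ had a positive maximum at a node, the two relations would force the same value at all its neighbors, and eventually at a terminal. But there $\theta=\theta^0$, which proves the rule.

In a diffusive network any point can be made a node, and $\theta^0=\frac\pi2(1-\zeta)$. The electrostatic potential $\varphi=V\zeta\cos\theta$ of Ref. 1 then obeys

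$$
V\zeta\sin\frac{\pi\zeta}2=\varphi^0\le\varphi\le V\zeta .\tag{10}
$$

The electro-flux shift is never negative and never exceeds $V\max_\zeta\zeta[1-\sin(\pi\zeta/2)]\approx0.167\,V$. The maximum lies at $\zeta\approx0.354$, and the ring solved below attains it.

Rule (iii) also fixes the sign of the conductance change when barriers sit at the contacts. Flux lowers $\alpha_c=\theta_i$ for a connector to a normal terminal. For a connector to a superconductor it gives $\alpha_c\ge\pi/2-\theta_i\ge\alpha_c^0$. The contribution of one channel to $g_c$ has a derivative with respect to $u=\sin^2(\alpha_c/2)$ with the sign of $3T-2-T(2-T)u$. Moreover $G$, being a minimum of Eq. (6), is nondecreasing in each $g_c$.

Suppose then that all nondiffusive connectors have $T_n\le2/3$. If they all end on superconductors, $G\le G^0$. If they all end on normal terminals, $G\ge G^0$. For ballistic contacts both inequalities are reversed. This proves for every geometry the trends seen in Figs. 3(a)–3(c) of Ref. 1. Sign changes of this kind have also been found for a single quantum dot [17].

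We now turn to the flux dependence of the conductance of a purely diffusive network, which first appears at order $G_Q$. Let $x$ measure resistance along the wires, let a dot denote $\partial_x$, and let the fluxes enter through rotations at cuts.

Up to a $\lambda$-independent factor, $Z$ is the determinant of $\mathcal H=H+i\sum_k\Gamma_k\check G_k$ [10]. Here $H$ is the normal-state Hamiltonian with the vector potential multiplied by $\tau_z$, and $\Gamma_k$ is the coupling to terminal $k$. The operation $\bar X=\tau_y\rho_yX^T\tau_y\rho_y$ reverses every Pauli matrix. It leaves the matrices (4) invariant and flips $\tau_z$, while transposition reverses the vector potential in $H$. Hence $\bar{\mathcal H}=\mathcal H$, and $Z^n$ is proportional to the Pfaffian of $(\tau_y\rho_y\mathcal H)\otimes\sigma_y\otimes1_n$. Its disorder average is the standard fermionic replica $\sigma$ model [11],

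$$
\langle Z^n\rangle\propto\int\!DQ\,\exp\Big(-\frac1{16G_Q}\int\!dx\,{\rm tr}\,\dot Q^2\Big),\qquad Q^2=1,\quad Q=\Sigma Q^T\Sigma .\tag{11}
$$

The matrix $Q$ has dimension $8n$, $\Sigma=\tau_y\rho_y\sigma_y$, and $Q=\check G_k\otimes1_{2n}$ on terminal $k$. The saddle point is Eq. (4), with $\mathbf s(x)$ running along great circles and $\lambda(x)=\lambda\zeta(x)$.

Expand $Q=\check G+\mathcal X-\frac12\check G\mathcal X^2$, where $\mathcal X=\sum_\mu X_\mu\otimes Y_\mu$ anticommutes with $\check G$. The $Y_\mu$ are an orthonormal Hermitian basis of $2n\times2n$ matrices. Under $Y\to\sigma_yY^T\sigma_y$, $n(2n-1)$ of them are even and $n(2n+1)$ are odd. The constraint in Eq. (11) requires $X_\mu$ to have the same parity under $X\to\bar X$.

Using the saddle-point equation $\ddot{\check G}=-\check G\dot{\check G}^2$, we find that each $X_\mu$ contributes the quadratic form

$$
\frac14\int\!dx\,{\rm tr}\big(\dot X^2-\dot{\check G}^2X^2\big).\tag{12}
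$$

Call its restrictions to the two parities $M_{\rm even}$ and $M_{\rm odd}$. The Gaussian integral is $(\det M_{\rm even})^{-n(2n-1)/2}(\det M_{\rm odd})^{-n(2n+1)/2}$. The term linear in $n$ gives

$$
\langle\ln Z\rangle=-\frac F{G_Q}-\frac W2,\qquad W=\ln\det M_{\rm odd}-\ln\det M_{\rm even},\tag{13}
$$

which has the general form found in Ref. 10.

The factorization makes both sectors explicit. The even matrices that anticommute with $\check G$ are the variations of $\mathbf s$ and $\mathbf m$ in Eq. (4). So $M_{\rm even}$ is the second variation of $\frac12\int dx\,(|\dot{\mathbf s}|^2+|\dot{\mathbf m}|^2)$. It depends on $\lambda$ only through the component of $\mathbf m$ along $\hat y$, whose operator is $-\partial_x^2-\dot\lambda^2$. Here $\dot\lambda$ stands for $\lambda\dot\zeta$.

The odd matrices are $X=\mathbf v\cdot\boldsymbol\tau+\mathbf u\cdot\boldsymbol\rho$, with $\mathbf v\perp\mathbf s$ and $\mathbf u\perp\mathbf m$. With the spectral current $\mathbf J=\mathbf s\times\dot{\mathbf s}$,

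$$
\dot{\check G}^2=J^2+\dot\lambda^2+2\dot\lambda\,(\mathbf J\cdot\boldsymbol\tau)\rho_y,\qquad
X^2=v^2+u^2+2(\mathbf v\cdot\boldsymbol\tau)(\mathbf u\cdot\boldsymbol\rho).
$$

The component of $\mathbf u$ in the $xz$ plane decouples in Eq. (12), with the $\lambda$-independent operator $-\partial_x^2-J^2$. For $\mathbf v$ and $p=u_y$ there remains

$$
M=\int\!dx\,\Big[|\dot{\mathbf v}|^2+\dot p^2-(J^2+\dot\lambda^2)(v^2+p^2)-4\dot\lambda\,p\,\mathbf v\cdot\mathbf J\Big].\tag{14}
$$

All fields vanish on the terminals and are continuous at the nodes, and $\mathbf v$ rotates like $\mathbf s$ at the cuts. Dropping terms independent of $\lambda$,

$$
W=\ln\det M-\ln\det(-\partial_x^2-\dot\lambda^2).\tag{15}
$$

As for normal networks [18], these functional determinants reduce to finite ones. On a wire of resistance $R_c$ we have $J=\alpha_c/R_c$ and $\dot\lambda=\delta_c/R_c$. Let $v_t$ and $v_k$ be the components of $\mathbf v$ along $\dot{\mathbf s}$ and $\mathbf J$; if $\alpha_c=0$, any orthonormal pair will do. Then $|\dot{\mathbf v}|^2=\dot v_t^2+\dot v_k^2+J^2v_t^2$.

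The form (14) thus splits into three scalar forms $\int dx\,(\dot y^2-\kappa^2y^2/R_c^2)$. For $y_\pm=(p\pm v_k)/\sqrt2$ one has $\kappa=\alpha_c\pm\delta_c$, and for $v_t$ one has $\kappa=\delta_c$. Integrating over the interior of the wire at fixed end values $y_i,y_j$ multiplies the determinant by $\sin\kappa/\kappa$ and leaves the boundary form

$$
\mathcal B_\kappa[y]=\frac{\kappa}{R_c\sin\kappa}\big[(y_i^2+y_j^2)\cos\kappa-2y_iy_j\big].
$$

The interior factors for $v_t$ cancel those of the second determinant in Eq. (15). With $L(\kappa)=\ln(\sin\kappa/\kappa)$ we obtain the main result.

**(iv)** The weak-localization correction of any diffusive network is $\delta G=(e^2/h)\,W''(0)$, where

$$
W(\lambda)=\sum_c\big[L(\alpha_c+\delta_c)+L(\alpha_c-\delta_c)\big]+\ln\det\mathcal M-\ln\det\mathcal D .\tag{16}
$$

Here $\mathcal M$ is the matrix of the form $\sum_c(\mathcal B_{\alpha_c+\delta_c}[y_+]+\mathcal B_{\alpha_c-\delta_c}[y_-]+\mathcal B_{\delta_c}[v_t])$ in the three variables $(p,\mathbf v)$ per node. The matrix $\mathcal D$ is that of $\sum_c\mathcal B_{\delta_c}[y]$, in one variable per node. Higher derivatives of $W$ give the corrections to the other cumulants.

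The two known limits provide independent checks. A single wire has $W=L(\pi/2+\lambda)+L(\pi/2-\lambda)$, so $\delta G=-(2-8/\pi^2)\,e^2/h$. For the strong-field limit, let flux pin $\mathbf s$ to the pole and suppress $\mathbf v$ everywhere except in a short segment at the superconductor. That segment has $\alpha=\pi/2$, so it acts as a reflecting end for $p$. Then $W=\ln\cos\lambda-L(\lambda)$ and $\delta G=-\frac23e^2/h$. Both values agree with random-matrix theory [7].

The correction also has a definite sign.

**(v)** In every diffusive network $\delta G<0$, for all fluxes and phases.

Indeed, $\ddot z=-J^2z$ and $z>0$ imply $\int dx\,(\dot p^2-J^2p^2)=\int dx\,z^2[\partial_x(p/z)]^2$. The same holds for each Cartesian component of $\mathbf v$, so $M$ is positive at $\lambda=0$. Let $P$ and $C$ be its Green functions for $p$ and $\mathbf v$, and let $D$ be that of $-\partial_x^2$. Expanding Eq. (15) to second order gives

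$$
\begin{aligned}
-\frac{\delta G}{G_Q}={}&\int\!dx\,\dot\zeta^2\big[P(x,x)-D(x,x)+{\rm tr}\,C(x,x)\big]\\
&+4\iint\!dx\,dx'\,\dot\zeta(x)\dot\zeta(x')\,P(x,x')\,\mathbf J(x)\cdot C(x,x')\mathbf J(x') .
\end{aligned}
$$

As operators, $P\ge D$ and $C>0$. The double integral is the trace of a product of two nonnegative operators. The right-hand side is therefore positive.

In the last part we solve a ring explicitly. A lead of resistance $aR$ runs from the normal terminal to a node. Two arms of resistance $2bR$, with $a+b=1$, continue to the superconductor and enclose the flux. This is the network of Fig. 1(a) of Ref. 1 with $R_4=R_{\rm T}=0$ and equal arms. It is also an Andreev interferometer with phase difference $2\chi$. If the superconductor is made normal, the flux can be gauged away, so any oscillation is due to superconductivity.

Choose the gauge in which the arms end at longitudes $\pm\chi$, with $|\chi|\le\pi/2$. By uniqueness the node lies at longitude zero. Let $\theta$ be its polar angle, $\alpha$ the angle across each arm, and $\pm\gamma$ the angles between the arms and the meridian at the node. Spherical trigonometry and current conservation give

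$$
\cos\alpha=\sin\theta\cos\chi,\qquad\cos\gamma=\frac{\cos\theta\cos\chi}{\sin\alpha},\qquad b\,\theta=a\,\alpha\cos\gamma .\tag{17}
$$

At $\Phi=0$ the solution is $\theta=\pi a/2$, $\alpha=\pi b/2$, $\gamma=0$. At $\Phi=\Phi_0/2$ it is $\theta=0$, $\alpha=\gamma=\pi/2$. In the latter case $\varphi=V\zeta$ along the whole lead, so the bound (10) is attained.

Resolve $\mathbf v$ at the node into its polar and azimuthal components $v_\theta$ and $v_\phi$. On the lead, $v_t=v_\theta$ and $v_k=v_\phi$. On the arms, $v_t=v_\theta\cos\gamma\pm v_\phi\sin\gamma$ and $v_k=v_\phi\cos\gamma\mp v_\theta\sin\gamma$. Define $q(\kappa)=\kappa\cot\kappa$, together with $E_1\pm O_1=q(\theta\pm a\lambda)$ and $E_2\pm O_2=q(\alpha\pm b\lambda)$. In units of $1/R$ the nonzero matrix elements are

$$
\begin{aligned}
\mathcal M_{pp}&=E_1/a+E_2/b,\qquad\mathcal M_{p\phi}=O_1/a+O_2\cos\gamma/b,\\
\mathcal M_{\phi\phi}&=E_1/a+[E_2\cos^2\gamma+q(b\lambda)\sin^2\gamma]/b,\\
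\mathcal M_{\theta\theta}&=q(a\lambda)/a+[E_2\sin^2\gamma+q(b\lambda)\cos^2\gamma]/b,\\
\mathcal D&=q(a\lambda)/a+q(b\lambda)/b .
\end{aligned}
$$

Let $m_p$, $m_\phi$ and $m_\theta$ be the diagonal elements of $\mathcal M$ at $\lambda=0$. The coefficient of $\lambda^2$ in Eq. (16) gives the complete flux dependence:

$$
\begin{aligned}
\frac{\delta G}{G_Q}={}&a^2L''(\theta)+2b^2L''(\alpha)+\frac{ab}3+\frac{aq''(\theta)+bq''(\alpha)}{2m_p}-\frac{[q'(\theta)+q'(\alpha)\cos\gamma]^2}{m_pm_\phi}\\
&+\frac{aq''(\theta)+bq''(\alpha)\cos^2\gamma-\frac23b\sin^2\gamma}{2m_\phi}+\frac{bq''(\alpha)\sin^2\gamma-\frac23(a+b\cos^2\gamma)}{2m_\theta}.
\end{aligned}\tag{18}
$$

At zero flux the identity $\cot\kappa_1+\cot\kappa_2=\sin(\kappa_1+\kappa_2)/(\sin\kappa_1\sin\kappa_2)$ reduces $W$ to $\sum_\pm[L(\pi/2\pm\lambda)+L(\pi b/2\pm b\lambda)]$ plus a constant. At half a flux quantum we use $q(\pi/2)=0$, $q''(\pi/2)=-2$ and $q''(0)=-2/3$ in Eq. (18). The results are

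$$
\delta G(0)=-\frac{2e^2}h\Big[1-\frac8{\pi^2}+\frac{b^2}{\sin^2(\pi b/2)}\Big],\qquad
\delta G\Big(\frac{\Phi_0}2\Big)=-\frac{2e^2}h\Big[1+b^2-\frac{8b^2}{\pi^2}\Big].
$$

For $b=1$ both equal twice the single-wire value, as they must. Their difference is

$$
\delta G\Big(\frac{\Phi_0}2\Big)-\delta G(0)=-\frac{2e^2}h\Big[\frac8{\pi^2}(1-b^2)-b^2\cot^2\frac{\pi b}2\Big].\tag{19}
$$

This is negative for every $0<b<1$, because $q(\pi b/2)$ is smaller than both $1$ and $\frac\pi2(1-b^2)$. It equals $-0.72\,e^2/h$ at $b=1/2$ and tends to $-(8/\pi^2)\,e^2/h$ for short arms. At zero energy the correction is thus $2\pi$-periodic in the phase difference, and the $\pi$ periodicity of Ref. 9 does not hold.

Equations (16)–(19) describe the ensemble average, with relative corrections of order $G_Q$ times the wire resistances. Observing them requires averaging out sample-specific fluctuations. The thermal and interaction contributions of Ref. 4, which lie outside our model, must also be small.

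In conclusion, the zero-energy counting statistics of any hybrid Aharonov-Bohm network follows from one spectral vector and one counting angle per node, and the spectral equations have a unique physical solution. The electro-flux effect has a fixed sign and, in diffusive networks, a sharp upper bound. In such networks the flux drops out of all cumulants at leading order. It reappears in the conductance as an oscillation of order $e^2/h$, given for every geometry by Eq. (16).

---

[1] T. H. Stoof and Yu. V. Nazarov, Phys. Rev. B **54**, R772 (1996); cond-mat/9603161.

[2] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 1420 (1994).

[3] Yu. V. Nazarov, Superlattices Microstruct. **25**, 1221 (1999); see also N. Argaman, Europhys. Lett. **38**, 231 (1997).

[4] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996); A. A. Golubov, F. K. Wilhelm, and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997).

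[5] W. Belzig and Yu. V. Nazarov, Phys. Rev. Lett. **87**, 067006 (2001); W. Belzig, cond-mat/0210125; P. Samuelsson, W. Belzig, and Yu. V. Nazarov, cond-mat/0312133.

[6] B. Reulet et al., Phys. Rev. Lett. **90**, 066601 (2003); E. V. Bezuglyi et al., cond-mat/0311176; M. P. V. Stenberg, P. Virtanen, and T. T. Heikkilä, cond-mat/0702430.

[7] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **52**, R3868 (1995); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997), and references therein.

[8] A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).

[9] B. Z. Spivak and D. E. Khmelnitskii, JETP Lett. **35**, 412 (1982).

[10] G. Campagnano and Yu. V. Nazarov, Phys. Rev. B **74**, 125307 (2006); cond-mat/0605446.

[11] M. Houzet and M. A. Skvortsov, Phys. Rev. B **77**, 024525 (2008); arXiv:0704.3436. See also A. Altland, B. D. Simons, and D. Taras-Semchuk, Adv. Phys. **49**, 321 (2000).

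[12] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **50**, 3982 (1994).

[13] M. Vanević and W. Belzig, cond-mat/0412320.

[14] W. Jäger and H. Kaul, Manuscripta Math. **28**, 269 (1979); E. Sandier and I. Shafrir, Differential Integral Equations **6**, 1531 (1993).

[15] W. Belzig, cond-mat/0309467.

[16] B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).

[17] R. S. Whitney and Ph. Jacquod, Phys. Rev. Lett. **103**, 247002 (2009).

[18] M. Pascaud and G. Montambaux, Phys. Rev. Lett. **82**, 4512 (1999); C. Texier and G. Montambaux, Phys. Rev. Lett. **92**, 186801 (2004).
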